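\documentclass[aps,prb,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue,urlcolor=blue]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\done}{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact eigenstates and mobility edges of parity-time-symmetric quasicrystals with long-range hopping in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the eigenvalue problem at complex energies for the parity-time ($\mathcal{PT}$) symmetric Aubry-Andr\'e model with general hopping. The solution holds in any dimension, at any coupling and, for typical frequencies, for every summable power-law decay of the hopping. One quantization rule, built from the density of states of the Hermitian lattice, gives all complex eigenvalues. We prove that their eigenstates are localized and complete in the $\mathcal{PT}$-broken sector, and that no normalizable state exists beyond the mobility edge. For exponential hopping in one dimension we also obtain the exact localization length, Bloch waves above the edge, and a sharp arithmetic threshold at which $\mathcal{PT}$ breaking stops implying localization. Consequences for level statistics and dynamics are derived.
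\end{abstract}

\maketitle

\section{Introduction}

A mobility edge is an energy at which Anderson-localized states \cite{Anderson} give way to extended ones. Quasicrystals are among the few systems in which such a boundary can be located exactly. In the Aubry-Andr\'e (AA) model all states localize at the same potential strength \cite{AA,J99}. The transition becomes energy dependent when the hopping has an exponential \cite{Biddle} or power-law \cite{Deng} tail, and exact mobility edges have been proved for several Hermitian chains \cite{WXYZZ}.

Non-Hermitian terms change the localization problem qualitatively \cite{HN}. If the phase of the AA potential has an imaginary part $h$, localization sets in together with the breaking of parity-time ($\mathcal{PT}$) symmetry \cite{Longhi}. Liu, Jiang, Cao and Chen \cite{Source} found numerically that this persists for hopping $te^{-p|m|}$ and potential strength $V$. They fitted the mobility edge by $\Re E=Ve^{h}\cosh p-t$, a relation that fails at small $p$. The exact position,
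\begin{equation}
E_c=V\cosh(p+h)-t, \label{Ec}
\end{equation}
was obtained in Ref.~\cite{LWZC} and extended to complex $V$ in Ref.~\cite{WLWC}. Related results for nearest-neighbor hopping are in Ref.~\cite{LZC}. Wang, Wang, You and Zhou \cite{WWYZ} rigorously determined the spectrum, as a set, of the Hatano-Nelson chain dual to this model.

Much less is known about the eigenstates. References~\cite{LWZC,WLWC} compute a Lyapunov exponent of the dual chain and then invoke the rule that duality exchanges localized and extended states. Explicit eigenstates are available for the one-sided potential $Ve^{2\pi i\alpha n}$, where the Fourier-transformed equation is of first order. This is Sarnak's solution \cite{Sarnak}; see Refs.~\cite{LGPL,XXC,WYZ} for long-range hopping. For the cosine potential the equation is of second order, and basic questions have to our knowledge remained open. Which complex energies are eigenvalues? Are their states localized and complete? Does the link with $\mathcal{PT}$ breaking depend on the hopping, the dimension or the frequency?

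In this work we answer these questions for the infinite lattice. Theorem~\ref{main} gives all complex eigenvalues and their eigenstates, and proves localization and completeness, for general hopping in any dimension and with no small parameter. Theorem~\ref{expo} treats the model of Ref.~\cite{Source}. It shows that Eq.~(\ref{Ec}) separates exponentially localized states from Bloch waves, gives the exact localization length, and finds a second, arithmetic edge at Liouville frequencies. Finally we show that the complex levels are not Poissonian, and that the lattice is not similar to a Hermitian one even when its spectrum is real.

\section{Non-Hermitian AA model with general hopping}

We study the operator on $\ell^2(\Z^d)$ given by
\begin{equation}
(Hu)_n=\sum_m J_m u_{n-m}+V\cos(\omega\cdot n+\theta+ih)\,u_n. \label{model}
\end{equation}
Here $V,h>0$, $\theta$ is real, $J_{-m}=J_m^*$ and $\omega=2\pi\alpha$, with $1,\alpha_1,\dots,\alpha_d$ rationally independent. The lattice has a center of $\mathcal{PT}$ symmetry when $\theta$ lies in the countable set
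\begin{equation}
\Theta=\pi(\Z+\alpha\cdot\Z^d).
\end{equation}
In this section we assume that for all $m\ne0$
\begin{equation}
|J_m|\le C|m|^{-a},\quad \|m\cdot\alpha\|\ge c|m|^{-\tau},\quad a>\tau\ge d, \label{hyp}
\end{equation}
where $\|x\|$ is the distance from the number $x$ to $\Z$. Almost every $\alpha$ admits every $\tau>d$, and the golden mean admits $\tau=1$. For these frequencies the whole summable range $a>d$ is covered. In the derivations we choose the energy unit so that $V=2$.

Let $\varepsilon(k)=\sum_mJ_me^{im\cdot k}$, and let $\langle\cdot\rangle$ be the average over $k$. The Hermitian dual chain
\begin{equation}
(K_k\psi)_j=\psi_{j+1}+\psi_{j-1}+\varepsilon(k+j\omega)\psi_j,\quad j\in\Z,
\end{equation}
is one-dimensional for every $d$. We write $\nu$ for its density of states and $\Sigma=\operatorname{supp}\nu$ for its spectrum. By Aubry duality these are also the density of states and the spectrum of Eq.~(\ref{model}) at $h=0$. The central object is the Johnson-Moser function \cite{JM}
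\begin{equation}
w(E)=\int\ln\frac{2(E-E')}{V}\,d\nu(E'),\quad L(E)=\Re w(E), \label{w}
\end{equation}
with arguments taken in $(-\pi,\pi]$. By the Thouless formula, $L$ is the Lyapunov exponent of
\begin{equation}
S(k)=\begin{pmatrix}E-\varepsilon(k)&-1\\1&0\end{pmatrix}.
\end{equation}

We use three standard facts \cite{Damanik}. First, $E\notin\Sigma$ exactly when $S$ is uniformly hyperbolic, and then $L>0$ (Johnson). Second, at fixed $E$ and for almost every $k$, each nonzero solution has growth rate $\pm L$ as $j\to\infty$, and if $L>0$ the decaying ones form a line (Oseledets). Third, for every $\delta>0$ the $j$-step products of a continuous quasiperiodic transfer matrix with exponent $L$ are bounded by $C_\delta e^{(L+\delta)j}$, uniformly in the phase (Furman \cite{Furman}).

Define
\begin{align}
\Gamma&=\{E\in\C\setminus\Sigma:\ L(E)=h\},\nonumber\\
\Sigma_h&=\{E\in\Sigma:\ L(E)\ge h\}.
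\end{align}

\begin{theorem}\label{main}
Assume Eq.~(\ref{hyp}). For all $V,h>0$ and all $\theta$, the spectrum of $H$ is $\Gamma\cup\Sigma_h$, and the following hold.

(a) An energy $E\notin\Sigma$ is an eigenvalue if and only if
\begin{equation}
w(E)=h-i(\theta+\omega\cdot n)\pmod{2\pi i} \label{rule}
\end{equation}
for some site $n$. These eigenvalues are dense in $\Gamma$, and each site gives at most one nonreal eigenvalue. The eigenstate is unique up to a factor and is localized at $n$:
\begin{equation}
\sum_m(1+|m-n|)^s|u_m|\le C_s\|u\|,\quad 0\le s<a-\tau. \label{decay}
\end{equation}
If $J_m$ decays exponentially, then $u_m$ decays exponentially in $|m-n|$. The constants are uniform on compact subsets of $\Gamma$.

(b) No energy with $L(E)>h$ is an eigenvalue. If $\theta\notin\Theta$, no real energy is an eigenvalue.

(c) If $\varphi\in\ell^2$ is annihilated by all left eigenvectors and left Jordan vectors with eigenvalue in $\Gamma$, then $(E-H)^{-1}\varphi$ continues analytically to $\C\setminus\Sigma_h$.

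(d) Let $\Gamma_0\subset\Gamma$ be compact and separated from the rest of the spectrum, with $w'\ne0$ on $\Gamma_0$. Then the normalized eigenstates with energy in $\Gamma_0$ form a Riesz basis of the spectral subspace of $\Gamma_0$.
\end{theorem}

A Riesz basis is the image of an orthonormal basis under a bounded invertible map. The formula for the spectrum is the dual form of Theorem~1.1 of Ref.~\cite{WWYZ}, and we rederive it along the way. Statements (a)--(d) are the new results.

The theorem yields three regimes. For $h\le\inf_\R L$ the spectrum is real. For $h>\max_\Sigma L$ the set $\Sigma_h$ is empty, and by (d) $H$ is similar to a diagonal operator, apart from at most countably many values of $h$ at which $w'$ vanishes on $\Gamma$. In between, the two sectors coexist, and the mobility edge is given by $L(E)=h$. Statement (c) expresses completeness even when the sectors touch: whatever the localized states miss belongs to $\Sigma_h$.

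\subsection{Floquet solutions of the dual chain}

The idea is to split the second-order equation into two first-order ones, each solvable in Sarnak's manner. For analytic potentials the existence of Floquet solutions off the spectrum is classical \cite{JS81}. We need a version for the rough dispersions produced by power-law hopping. Write $f^{\up}(k)=f(k+\omega)$, $f^{\dn}(k)=f(k-\omega)$, and $\hat f(m)$ for Fourier coefficients.

\begin{lemma}\label{floquet}
Let $E_0\notin\Sigma$. Continue $w$ analytically from its value at $E_0$ to a small disc around $E_0$. On this disc there are functions $f_\pm(k;E)$ such that
\begin{align}
(E-\varepsilon)f_\pm&=e^{\mp w}f_\pm^{\up}+e^{\pm w}f_\pm^{\dn},\label{fl}\\
1&=e^{w}f_-^{\up}f_+-e^{-w}f_-f_+^{\up},\label{wr}\\
w'&=\langle f_+f_-\rangle.\label{ov}
\end{align}
They are analytic in $E$ in the norm $\sum_m(1+|m|)^s|\hat f(m)|$ for $0\le s<a-\tau$. If $J_m$ decays exponentially, so does $\hat f_\pm(m)$, uniformly on the disc.
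\end{lemma}

\emph{Proof.} By complex conjugation we may assume $\Im E_0\ge0$.

\emph{Step 1: regularity.} Let $\mathcal A$ be the space of scalar or operator-valued functions $F(k)$ with
\[
\|F\|_a=\sup_m(1+|m|)^a\|\hat F(m)\|<\infty .
\]
We recall why $\mathcal A$ is an algebra closed under pointwise inversion \cite{Wiener}. With $\|F\|_W=\sum_m\|\hat F(m)\|$ one has
\begin{align*}
\|F_1F_2\|_a&\le2^a(\|F_1\|_a\|F_2\|_W+\|F_1\|_W\|F_2\|_a),\\
\|F\|_W&\le C\|F\|_\infty^{1-d/a}\|F\|_a^{d/a}.
\end{align*}
The second bound follows by splitting the sum at $|m|^a\sim\|F\|_a/\|F\|_\infty$. Taking $F_1=F_2=F^N$ and $N\to\infty$ shows that the spectral radius $\varrho$ of $F$ in $\mathcal A$ obeys $\varrho^2\le\varrho^{1+d/a}\|F\|_\infty^{1-d/a}$. Hence $\varrho\le\|F\|_\infty$. If every $F(k)$ is invertible, the series $F^{-1}=\delta\sum_{N\ge0}(1-\delta F^\dagger F)^NF^\dagger$ therefore converges in $\mathcal A$ for small $\delta>0$.

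For $m\neq0$ the $m$th Fourier coefficient of $k\mapsto K_k$ has norm $|J_m|$. So $G_k=(E-K_k)^{-1}$ belongs to $\mathcal A$ and is analytic in $E\notin\Sigma$.

\emph{Step 2: a multiplier without zeros.} Let $\psi^\pm$ be the solutions of $K_k\psi=E\psi$ that are square summable at $\pm\infty$. Each is unique up to a factor, and
\begin{equation}
G_k(j,l)=\frac{\psi^+_j\psi^-_l}{\psi^-_1\psi^+_0-\psi^-_0\psi^+_1},\quad j\ge l. \label{green}
\end{equation}
For $\Im E\ge0$, summation by parts gives
\[
\Im(\psi_j^+\psi_{j+1}^{+*})=\Im E\sum_{l>j}|\psi^+_l|^2\ge0 .
\]
Thus $|\psi^+_j+i\psi^+_{j+1}|^2\ge|\psi^+_j|^2+|\psi^+_{j+1}|^2>0$, and likewise $\psi^-_0+i\psi^-_{-1}\ne0$.

Let $\zeta_j(k)$ be $\psi^+_j$ normalized by $\zeta_0+i\zeta_1=1$. For $j\ge0$ it is obtained by normalizing $G_k(j,0)+iG_k(j,-1)$, so $\zeta_j\in\mathcal A$ by Step 1. Uniqueness gives
\begin{equation}
\zeta_{j+1}(k)=\mu(k)\zeta_j(k+\omega),\quad \mu=\zeta_1+i\zeta_2\ne0. \label{mu}
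\end{equation}
By compactness in $k$, all this persists on a small disc around $E_0$, even if $E_0$ is real.

As $E\to i\infty$, the Neumann series gives $E\mu\to1$ in $\mathcal A$, which defines $\ln\mu\in\mathcal A$ there. Integrating $\mu^{-1}\partial_E\mu$ extends $\ln\mu\in\mathcal A$ to the upper half-plane and the disc. By Eq.~(\ref{mu}) the decaying solution has growth rate $\langle\ln|\mu|\rangle$, which must equal $-L$. The analytic functions $\langle\ln\mu\rangle$ and $-w$ thus have equal real parts, and their difference vanishes at $i\infty$. Hence $\langle\ln\mu\rangle=-w$. So far the lower bound on $\|m\cdot\alpha\|$ has not been used.

\emph{Step 3: small divisors.} We solve
\begin{equation}
g^{\up}-g=\ln\mu+w,\qquad \hat g(m)=\frac{\widehat{\ln\mu}(m)}{e^{im\cdot\omega}-1}, \label{cohom}
\end{equation}
with $\hat g(0)=0$. The points $m\cdot\alpha$ with $|m|\le M$ are $c(2M)^{-\tau}$-separated modulo 1, so for $M\ge2$
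\[
\sum_{0<|m|\le M}\|m\cdot\alpha\|^{-1}\le CM^\tau\ln M .
\]
Since $|\widehat{\ln\mu}(m)|\le C|m|^{-a}$, summation over dyadic shells gives $\sum(1+|m|)^s|\hat g(m)|<\infty$ for $s<a-\tau$. This norm is submultiplicative and is finite on $\mathcal A$. Therefore $f_+=e^g\zeta_0$ has the stated regularity. Equations~(\ref{mu}) and (\ref{cohom}) give
\[
e^{g(k)}\zeta_j(k)=e^{-jw}f_+(k+j\omega),
\]
which proves Eq.~(\ref{fl}) for $f_+$. Reversing $j$ and $\omega$ gives $f_-$.

The right side of Eq.~(\ref{wr}) is the Wronskian of $\psi^\pm$. It is nonzero and invariant under $k\to k+\omega$, hence constant, and we divide $f_-$ by it. Then $G_k(0,0)=f_+f_-$ by Eq.~(\ref{green}), and averaging gives Eq.~(\ref{ov}).

For exponential hopping, $G_k$, $\zeta_0$ and $\ln\mu$ are analytic in a complex neighborhood of the real $k$ torus. The divisors in Eq.~(\ref{cohom}) cost only a power of $|m|$, so the same holds for $f_\pm$. \done

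\subsection{Resolvent and localized states}

Under the transformation $u\mapsto\sum_nu_ne^{in\cdot k}$, a function $f(k)$ acts on the lattice as convolution with $\hat f$. Let $Z$ be the diagonal operator with entries $e^{i(\omega\cdot n+\theta)-h}$. Then
\[
H=\varepsilon+Z+Z^{-1},\qquad Zf=f^{\up}Z .
\]
Put $X=e^wZ$ and $Y=e^{-w}Z$. Multiplying out and using Eq.~(\ref{fl}), one finds
\begin{align}
(E-H)f_+&=A_+(X-1),\nonumber\\
(E-H)f_-&=A_-(1-Y),\nonumber\\
f_-(E-H)&=(X-1)B_+,\nonumber\\
f_+(E-H)&=(1-Y)B_-,\label{fact}
\end{align}
where
\begin{align*}
A_+&=Z^{-1}f_+-e^{-w}f_+^{\up},&A_-&=e^wf_-^{\up}-Z^{-1}f_-,\\
B_+&=f_-Z^{-1}-e^{-w}f_-^{\dn},&B_-&=e^wf_+^{\dn}-f_+Z^{-1}.
\end{align*}
Equation~(\ref{wr}) and its shift by $-\omega$ become
\begin{equation}
A_+f_-+A_-f_+=1=f_+B_++f_-B_-. \label{unit}
\end{equation}
Since $\|Y\|=e^{-L-h}<1$, the operator $1-Y$ is always invertible. The entries $X_n$ of $X$ have modulus $e^{L-h}$. For $E\notin\Sigma\cup\Gamma$, Eqs.~(\ref{fact}) and (\ref{unit}) therefore give the exact resolvent
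\begin{equation}
\frac1{E-H}=f_+\frac1{X-1}f_-+f_-\frac1{1-Y}f_+ . \label{res}
\end{equation}
Both middle factors are diagonal in the site basis.

\emph{Proof of (a).} Let $Hu=Eu$ with $E\notin\Sigma$. Equation~(\ref{fact}) gives $B_-u=0$ and $(X-1)B_+u=0$. Equation~(\ref{unit}) then gives $u=f_+B_+u$. The entries $X_n$ are distinct, so $u\neq0$ requires $X_n=1$ for exactly one $n$. This is Eq.~(\ref{rule}), and $u$ is a multiple of $f_+|n\rangle$. Conversely, if $X_n=1$, then by Eq.~(\ref{fact})
\begin{equation}
|u_E\rangle=f_+|n\rangle,\qquad\langle\tilde u_E|=\langle n|f_- \label{states}
\end{equation}
are right and left eigenvectors. Since $(u_E)_m=\hat f_+(m-n)$, the decay estimates follow from Lemma~\ref{floquet}, uniformly on compact sets by a finite covering.

The map $w$ is open and the angles $\theta+\omega\cdot n$ are dense, so the eigenvalues are dense in $\Gamma$. In the upper half-plane $0<\Im w<\pi$ and $\Im w'<0$. Integrating $w'$ along a segment shows that $w$ is injective there. The lower half-plane is the mirror image, so Eq.~(\ref{rule}) has at most one nonreal solution for each $n$. \done

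By Eq.~(\ref{ov}), $\langle\tilde u_E|u_E\rangle=w'(E)$. This overlap can vanish only at real $E$, where $w''=-\int(E-E')^{-2}d\nu<0$. So $w'$ has at most one zero in each gap of $\Sigma$, and the zeros of $X_n-1$ are at most double. At a double zero, differentiating Eq.~(\ref{fact}) shows that $\partial_Ef_+|n\rangle$ and $\langle n|\partial_Ef_-$ are Jordan vectors.

\subsection{Real energies}

\emph{The spectrum.} It remains to treat $E\in\Sigma$. Write
\[
E-H=-Z^{-1}[1-Z(E-\varepsilon)+Z^2].
\]
Let $D_j(k)$ be the determinant of $E-K_k$ restricted to $[0,j-1]$, with $D_0=1$. By the three-term recursion for $D_j$, the bracket has the formal inverse $\sum_{j\ge0}D_j^{\up}Z^j$. If $L(E)<h$, this series converges in norm by Furman's bound, so $E$ is not in the spectrum.

Now suppose that some $E_0\in\Sigma_h$ is not in the spectrum. Translations shift $\theta$ by a dense set of angles, so the resolvent is bounded uniformly in $\theta$ on a disc around $E_0$. This disc misses $\Gamma$, and $L(E_0\pm i\delta)>L(E_0)\ge h$ by Eq.~(\ref{w}). Hence $L>h$ on its nonreal part. There we expand Eq.~(\ref{res}) in powers of $X^{-1}$ and $Y$. The $\theta$ average of $\langle0|(E-H)^{-1}|0\rangle$ is then
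\[
\langle f_+f_-\rangle=\int\frac{d\nu(E')}{E-E'} .
\]
This function would be analytic on the whole disc, contradicting $E_0\in\operatorname{supp}\nu$. \done

\emph{Proof of (b).} Let $f\in L^2$ be the Fourier transform of an eigenstate, and put $z=e^{i\theta-h}$. The vector $\Psi=(f,z^{-1}f^{\dn})^{\rm T}$ obeys $S\Psi=z\Psi^{\up}$. By ergodicity it is nonzero almost everywhere. After $j$ steps its norm is $e^{-hj}\|\Psi(k+j\omega)\|$. By recurrence, the last factor stays bounded above and below along a subsequence. Oseledets' theorem then forces $L(E)=h$, and $\Psi$ spans the decaying line.

If $E$ is real, so is $S$, and hence $\Psi^*=\rho\Psi$ with $|\rho(k)|=1$. Applying $S$ gives $\rho^{\up}=e^{2i\theta}\rho$. Any nonzero Fourier coefficient of $\rho$ yields $e^{im\cdot\omega}=e^{2i\theta}$, that is, $\theta\in\Theta$. \done

For $\theta\notin\Theta$, then, every normalizable state has a nonreal energy. At the symmetric phases there are exceptions. In a gap of $\Sigma$, $\Im w$ is constant. If this constant satisfies Eq.~(\ref{rule}), every solution of $L(E)=h$ in the gap is a real eigenvalue with a localized state. If $L$ has a maximum inside that gap, two such levels merge at an exceptional point when $h$ reaches the maximum. Similarly, for $\theta=0$ and $h>L(\max\Sigma)$, the site $n=0$ carries a real localized level above $\Sigma$. The identification of localized states with complex energies in Ref.~\cite{Source} holds only up to levels of this kind.

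\subsection{Completeness}

\emph{Proof of (c).} Around a point of $\Gamma$ take concentric closed discs $\mathcal D_r\subset\mathcal D_{2r}\subset\mathcal D_{3r}$ inside the disc of Lemma~\ref{floquet}. Put $c_n(E)=\langle n|f_-\varphi\rangle$. Cauchy's formula on $\partial\mathcal D_{3r}$ gives, for every $\varphi\in\ell^2$,
\begin{equation}
\sum_n\sup_{\mathcal D_{2r}}|c_n|^2\le C\oint\|f_-\varphi\|^2|dE|\le C'\|\varphi\|^2. \label{bessel}
\end{equation}
Under the hypothesis of (c), $c_n$ vanishes at each zero of $X_n-1$ to at least the same order. So $c_n/(X_n-1)$ is analytic.

The functions $X_n-1$ belong to the compact family $e^{w-h+i\vartheta}-1$, $\vartheta\in[0,2\pi]$, and no member vanishes identically. Hence there is one $\delta>0$ such that, for each $n$, $|X_n-1|\ge\delta$ on some concentric circle with radius between $r$ and $2r$. By the maximum principle,
\[
\sup_{\mathcal D_r}\left|\frac{c_n}{X_n-1}\right|\le\delta^{-1}\sup_{\mathcal D_{2r}}|c_n| .
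\]
By Eq.~(\ref{bessel}), $(X-1)^{-1}f_-\varphi$ is an analytic $\ell^2$-valued function inside $\mathcal D_r$. Equation~(\ref{res}) now continues $(E-H)^{-1}\varphi$ across $\Gamma$. \done

\emph{Proof of (d).} Cover $\Gamma_0$ by finitely many discs as above on which $e^w$ is injective, and assign each eigenvalue to one of them. Distinct eigenvalues in a disc belong to distinct sites. Equation~(\ref{bessel}) and its analogue for $f_+$ give
\[
\sum_{E\in\Gamma_0}\left(|\langle\tilde u_E|\varphi\rangle|^2+|\langle\varphi|u_E\rangle|^2\right)\le C\|\varphi\|^2,
\]
where the sum runs over eigenvalues. The families $u_E$ and $\tilde u_E/w'(E)$ are biorthogonal, and $|w'|$ is bounded below. Hence $\|\sum_E b_Eu_E\|^2$ is comparable to $\sum_E|b_E|^2$, and
\[
Q=\sum_{E\in\Gamma_0}\frac{|u_E\rangle\langle\tilde u_E|}{w'(E)}
\]
converges strongly.

Let $P$ be the spectral projection of $\Gamma_0$, and let $\varphi=P\varphi$. The vector $\varphi'=\varphi-Q\varphi$ satisfies $\varphi'=P\varphi'$ and is annihilated by every $\tilde u_E$ with $E\in\Gamma_0$. By the local argument for (c), its resolvent is analytic across $\Gamma_0$. The contour integral defining $P\varphi'$ therefore vanishes, and $\varphi=Q\varphi$. \done

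\section{Exponential hopping}

We now take the model of Ref.~\cite{Source}: $d=1$, $J_0=0$ and $J_m=te^{-p|m|}$ for $m\ne0$, with $t,p>0$. Its dispersion is
\begin{equation}
\varepsilon(k)+t=\frac{t\sinh p}{\cosh p-\cos k}. \label{disp}
\end{equation}
Any irrational $\alpha$ is allowed in this section. Define
\begin{align}
\beta&=\limsup_{q\to\infty}\,q^{-1}\ln(1/\|q\alpha\|),\nonumber\\
\chi(E)&=\Re\operatorname{arccosh}[(E+t)/V]\ge0,\nonumber\\
\gamma(E)&=\min\{p,\ p+h-\chi(E)\}. \label{gamma}
\end{align}
The level sets of $\chi$ are confocal ellipses. We call $\alpha$ Diophantine if it obeys the bound in Eq.~(\ref{hyp}) for some $\tau$. In that case $\beta=0$.

\begin{theorem}\label{expo}
For all $t,p,V,h>0$ and all $\theta$, the following hold.

(a) $\Sigma_h=\Sigma\cap[E_c,\infty)$. On $\Gamma$ one has $\chi<p+h$, and therefore $\gamma>0$ and $\Re E<E_c$.

(b) Let $E\in\Gamma$ and $\gamma(E)>\beta$. Then $E$ is an eigenvalue if and only if Eq.~(\ref{rule}) holds for some $n$. In that case $|u_m|\le C_\delta e^{-(\gamma-\beta-\delta)|m-n|}$ for every $\delta>0$.

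(c) Let $E\in\Gamma$ and $\chi(E)\ne h$. If $\gamma(E)<\beta$, then $E$ is not an eigenvalue. If $\beta=0$ and $E$ is an eigenvalue, then
\begin{equation}
\lim_{|m|\to\infty}\frac{\ln(|u_m|+|u_{m+1}|)}{|m|}=-\gamma(E). \label{rate}
\end{equation}

(d) Let $\alpha$ be Diophantine. For $\nu$-almost every $E>E_c$ there is a nonzero Bloch solution $u_n=e^{-ikn}\Phi(\omega n+\theta)$, with $k$ real and $\Phi$ analytic and $2\pi$-periodic.
\end{theorem}

The first statement of (a) recovers the edge of Ref.~\cite{LWZC}. The second explains why the real part of the energy suffices to sort the states, as observed in Ref.~\cite{Source}. Since $L>h$ on $\Sigma\cap(E_c,\infty)$, no eigenvalue lies above $E_c$. The Bloch waves in (d) have inverse participation ratio of order $1/N$ on $N$ sites.

For $\beta=0$ the localization length is $1/\gamma$. It equals $1/p$ inside the ellipse $\chi=h$, and it diverges at the edge according to
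\[
\gamma=\frac{\Re(E_c-E)}{V\sinh(p+h)}+O(|E-E_c|^2).
\]
For $p\to\infty$ at fixed $t_1=te^{-p}$, it reduces to the nearest-neighbor value $\gamma=h+\ln(V/2t_1)$.

By Ref.~\cite{WWYZ} and duality, $\Gamma$ lies in the spectrum for every irrational $\alpha$. For $0<\beta<p$, statements (b) and (c) give a second edge, the ellipse
\begin{equation}
\frac{(\Re E+t)^2}{\cosh^2(p+h-\beta)}+\frac{(\Im E)^2}{\sinh^2(p+h-\beta)}=V^2 .
\end{equation}
Inside it, eigenvalues are dense in $\Gamma$. Any complex spectrum outside it carries no normalizable state. Thus $\mathcal{PT}$ breaking implies localization only under an arithmetic condition.

\subsection{Lyapunov exponents}

We use two results of Avila \cite{Avila} on analytic one-frequency $SL(2,\C)$ transfer matrices. Let $\Lambda(y)$ be the Lyapunov exponent after the phase is shifted by $iy$. First, $\Lambda$ is convex and piecewise linear with integer slopes. Second, where $\Lambda>0$, uniform hyperbolicity is equivalent to $\Lambda$ being affine nearby.

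For $\Re\xi,\Re\eta\ge0$ consider
\begin{equation}
S_{\xi,\eta}(x)=\begin{pmatrix}2\cosh\xi-\dfrac{t\sinh p}{\cosh\eta-\cos x}&-1\\1&0\end{pmatrix}.
\end{equation}
By the method of Refs.~\cite{LWZC,WXYZZ}, there is a constant $C_0$ such that for $|y|\ne\Re\eta$
\begin{equation}
\Lambda(y)=\max\{C_0,|y|+\Re\xi\}-\max\{|y|,\Re\eta\}. \label{Lambda}
\end{equation}

To see this, multiply $S_{\xi,\eta}$ by $2\cosh\eta-2\cos x$. The result is entire, so its exponent is convex in $y$. By Jensen's formula this exponent equals $\Lambda(y)+\max\{|y|,\Re\eta\}$. It is even in $y$, because $S_{\xi,\eta}$ is even in $x$ and is conjugate to its transpose by $\operatorname{diag}(1,-1)$. Near $e^{ix}=0$ the matrix $S_{\xi,\eta}$ is analytic in $e^{ix}$, and its value there has spectral radius $e^{\Re\xi}$. Subharmonicity and upper semicontinuity give $\Lambda(y)\to\Re\xi$ as $y\to\infty$. The convex function can thus have only the slopes 0 and 1 for $y>0$, which proves Eq.~(\ref{Lambda}).

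\emph{Proof of (a).} The dual matrix $S$ corresponds to $2\cosh\xi=E+t$ and $\eta=p$. Equation~(\ref{Lambda}) gives $L\ge\chi-p$ and
\begin{equation}
\Lambda(y)=\max\{L(E),\ |y|+\chi-p\},\quad|y|<p. \label{dualL}
\end{equation}
Off $\Sigma$, $S$ is uniformly hyperbolic, so $\Lambda$ is affine near $0$ and $L>\chi-p$. On $\Gamma$ this reads $\chi<p+h$. On $\Sigma$, either $L=0$ or $\Lambda$ has a corner at $0$, so $L=\max\{0,\chi-p\}$. Finally, $E+t>-V$ on $\Sigma$ by Eq.~(\ref{disp}). There $L\ge h$ is therefore equivalent to $E\ge E_c$. \done

\subsection{Localization length and arithmetic edge}

\emph{Proof of (b).} By Eq.~(\ref{dualL}), $\Lambda(y)=h$ for $|y|<\gamma$. Hence $S$ is uniformly hyperbolic throughout the strip $|\Im k|<\gamma$, and its decaying direction is holomorphic there. A meromorphic function on an annulus is a quotient of holomorphic functions without common zeros. So this direction is spanned by a periodic holomorphic vector $\mathbf b(k)\ne0$, and $S\mathbf b=\tilde\mu\,\mathbf b^{\up}$ with $\tilde\mu$ holomorphic and nonzero.

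For real $k$, $\mathbf b=\lambda(k)(\zeta_0,\zeta_{-1})^{\rm T}$, with $\zeta$ from Step 2 of Lemma~\ref{floquet}. After multiplying $\mathbf b$ by a power of $e^{ik}$, we may assume that $\lambda$ has winding number zero. Then $\tilde\mu=\mu\lambda/\lambda^{\up}$ has a periodic logarithm in the strip, with mean $-w$.

We solve Eq.~(\ref{cohom}) with $\tilde\mu$ in place of $\mu$. The numerators are $O(e^{-(\gamma-\delta)|m|})$ and the inverse divisors are $O(e^{(\beta+\delta)|m|})$. Thus $f_+$, the first component of $e^g\mathbf b$, is analytic for $|\Im k|<\gamma-\beta$. The function $f_-$ is obtained in the same way. The derivation of Eqs.~(\ref{rule}) and (\ref{states}) used only Eqs.~(\ref{fl}) and (\ref{wr}) at the given energy, so it applies unchanged. \done

\emph{Proof of (c).} Let $u$ be an eigenstate. Put $x_n=\omega n+\theta+ih$ and $v_n=(E+t-2\cos x_n)u_n$. Since $\chi\ne h$, the modulus of the prefactor is bounded above and below. The eigenvalue equation says $v=(\varepsilon+t)u$, so Eq.~(\ref{disp}) gives
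\begin{equation}
v_{n+1}+v_{n-1}=\Big[2\cosh p-\frac{2t\sinh p}{E+t-2\cos x_n}\Big]v_n .
\end{equation}
The transfer matrix is $S_{\xi,\eta}$ at $y=h$, now with $\xi=p$ and $2\cosh\eta=E+t$.

Suppose $C_0>h+p$ in Eq.~(\ref{Lambda}). Then $\Lambda$ is affine near $h$, and it is positive because $\chi<p+h$. Uniform hyperbolicity would exclude the bounded solution $v$. Hence $C_0\le h+p$, and
\[
\Lambda(h)=h+p-\max\{h,\chi\}=\gamma .
\]
The transfer matrices have determinant 1, so Furman's bound also applies to their inverses. It gives $|v_m|+|v_{m+1}|\ge c_\delta e^{-(\gamma+\delta)|m|}$. Together with (b), this proves Eq.~(\ref{rate}).

For $\gamma<\beta$ we use Gordon's argument in its sharp form \cite{AYZ}. Let $M_q(x)$ be the $q$-step product, $M=M_q(x_0)$ and $\mathbf v_n=(v_n,v_{n-1})^{\rm T}$. Telescoping gives
\[
\|M_q(x_0\pm q\omega)-M\|\le C_\delta\,q\,e^{(\gamma+\delta)q}\|q\alpha\| ,
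\]
and the same bound for the inverses. For small $\delta$ it tends to zero along a sequence of $q$. Since $\mathbf v_{\pm q}$ and $\mathbf v_{2q}$ tend to zero, so do $M^{\pm1}\mathbf v_0$ and $M^2\mathbf v_0$. The identity $M+M^{-1}=\operatorname{tr}M$ gives $\operatorname{tr}M\to0$. Then $\mathbf v_0=(\operatorname{tr}M)M\mathbf v_0-M^2\mathbf v_0\to0$, a contradiction. \done

\subsection{Bloch waves above the edge}

\emph{Proof of (d).} Localization of the dual chain is known \cite{WXYZZ}. We need its precise rate, which we derive by Jitomirskaya's interpolation method \cite{J99}.

Almost every $k$ satisfies $\|k/\pi+m\alpha\|\ge c(1+|m|)^{-2}$ for some $c>0$ and all $m$. Fix such a $k$. Let $\psi\ne0$ be a polynomially bounded solution of $K_k\psi=E\psi$ with $E\in\Sigma$ and $E>E_c$, so that $L=\chi-p>h$.

The function
\[
R_N(x)=D_N(x)\prod_{l=0}^{N-1}[2\cosh p-2\cos(x+l\omega)]
\]
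is a trigonometric polynomial of degree $N$, even about $x=-(N-1)\omega/2$. It is therefore a polynomial of degree $N$ in $\cos[x+(N-1)\omega/2]$. Its top Fourier coefficient has modulus $\sinh[(N+1)\chi]/\sinh\chi$, so $\max|R_N|\ge e^{N\chi}$. The product over $l$ equals $e^{Np+o(N)}$, uniformly in real $x$.

Take $N=2j$ large and $r=\lfloor\delta N\rfloor$ with $0<\delta<1/4$. We interpolate at the $N+1$ nodes $\cos\kappa_l$, where
\[
\kappa_l=k+\Big(l+\frac{N-1}2\Big)\omega,\quad l\in[r-N,-r]\cup[1,2r].
\]
The Lagrange polynomials are bounded by $e^{o(N)}$ on $[-1,1]$. Indeed, after multiplying each factor by 2, their numerators and denominators split into a bounded number of products of $|2\sin\pi(x'+l\alpha)|$ over consecutive $l$. Apply Koksma's inequality \cite{KN} to $\max\{\ln|2\sin\pi x|,-C\ln N\}$. Its mean is $o(1)$ and its variation is $O(\ln N)$, while the discrepancy of a Diophantine rotation decays as a power. So each truncated sum is $o(N)$. This bounds the numerators from above. It bounds the denominators from below, because for large $C$ the conditions on $\alpha$ and $k$ make the truncation inactive there.

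Consequently $|D_N(k+l\omega)|\ge e^{NL-o(N)}$ for some node $l$. Cramer's rule on $[l,l+N-1]$ and Furman's bound give, for $m$ in this interval,
\[
|\psi_m|\le e^{o(N)}\big(e^{-L(m-l)}+e^{-L(l+N-1-m)}\big).
\]
If $l\le-r$, then $|\psi_0|+|\psi_1|\le e^{-L\delta N+o(N)}$, which is false for large $N$. So $1\le l\le2r$, and $|\psi_j|\le e^{-L(1-4\delta)j+o(j)}$. Reflection treats $j<0$. As $\delta$ is arbitrary, $\psi$ decays at rate $L>h$.

By Schnol's theorem \cite{Damanik}, the spectral measures of $K_k$ are carried by energies with polynomially bounded solutions. The $k$ average of the measure at site $0$ is $\nu$. The energies at which some $K_k$ has an eigenvector with decay rate greater than $h$ form a $\sigma$-compact set, and we have shown that it has full $\nu$ measure in $(E_c,\infty)$. For such an eigenvector,
\[
\Phi(x)=\sum_j\psi_je^{jh}e^{-ijx}
\]
is analytic and nonzero. The hopping multiplies $e^{-in(k+j\omega)}$ by $\varepsilon(k+j\omega)$, and the potential shifts $j$ by $\pm1$. Hence $u_n=e^{-ikn}\Phi(\omega n+\theta)$ solves $Hu=Eu$. \done

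\section{Level statistics and quench dynamics}

We return to general hopping obeying Eq.~(\ref{hyp}). The rule (\ref{rule}) determines the level statistics. On an arc of $\Gamma$ in the upper half-plane, the levels are equidistributed in $\vartheta=\Im w$, so $\vartheta$ is the unfolded energy. It is monotonic in $\Re E$, because
\[
\frac{d\Re E}{d\vartheta}=\frac{\Im w'}{|w'|^2}<0 .
\]
Take $d=1$ and collect the levels belonging to $N$ consecutive sites. On the arc they lie at $\vartheta=-\theta-\omega n$ modulo $2\pi$. Sorting by $\Re E$, as in Ref.~\cite{Source}, adds the mirror images $\vartheta=\theta+\omega n$ from the lower arc.

A union of $b$ finite arithmetic progressions with a common step divides the circle into intervals of at most $3b$ different lengths \cite{Liang}. For every $N$, the unfolded spacings on an arc therefore take at most three values, and those of the real parts at most six. The Poisson value of the gap ratio reported for finite rings in Ref.~\cite{Source} thus does not reflect Poisson statistics of the infinite chain. A similar regularity is known for the complex levels of finite Hatano-Nelson rings \cite{GK}.

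Next consider the Loschmidt echo at time $T$,
\begin{equation}
\mathcal L(T)=\frac{|\langle\varphi|\varphi(T)\rangle|^2}{\|\varphi\|^2\|\varphi(T)\|^2},\qquad\varphi(T)=e^{-iHT}\varphi .
\end{equation}
Suppose that $h>\max_\Sigma L$ and $w'\ne0$ on $\Gamma$. By Theorem~\ref{main}(d), $\varphi=\sum b_Eu_E$, and $\|\varphi(T)\|^2$ is comparable to $\sum|b_E|^2e^{2T\Im E}$. Consider the supremum of $\Im E$ over the levels with $b_E\ne0$. If exactly one level attains it, dominated convergence shows that the normalized state approaches that eigenstate up to a phase. If no level attains it, every coefficient of the normalized state tends to zero. The state then leaves every finite region and $\mathcal L(T)\to0$, although all eigenstates are localized.

In the opposite regime the spectrum is real, and one might expect the dynamics to be unitary up to a change of basis. This is not so.

\begin{proposition}
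If $J_m=J_{-m}$, then $\sup_{T>0}\|e^{-iHT}\|=\infty$ for every $h>0$. In particular, no bounded invertible transformation makes $H$ Hermitian.
\end{proposition}

\emph{Proof.} Expanding the exponential gives
\[
e^{-iHT}=\sum_j\mathcal G_j(k,T)Z^j,\qquad\mathcal G_j=\langle0|e^{-iK_kT}|j\rangle .
\]
Suppose that $\|e^{-iHT}\|\le C$ for all $T>0$. By translation and continuity this holds for every $\theta$. Extracting the $j$th Fourier coefficient in $\theta$ gives $|\mathcal G_j|\le Ce^{hj}$ for all $k$. Since $K_k$ is real and symmetric, $\mathcal G_j(k,T)=\mathcal G_{-j}(k+j\omega,T)$. Hence $|\mathcal G_j|\le Ce^{-h|j|}$ at all positive times, and by Wiener's theorem every $K_k$ has an eigenvalue.

But $\varepsilon$ is even. Jitomirskaya and Simon \cite{JS94} proved that a chain with an even almost periodic potential has no eigenvalues for a dense $G_\delta$ set of phases. This is a contradiction. \done

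\section{Summary}

We have derived the exact resolvent (\ref{res}) of the non-Hermitian AA model with general hopping in any dimension. It gives every complex eigenvalue through Eq.~(\ref{rule}) and shows that the corresponding states are localized and complete in the $\mathcal{PT}$-broken sector. For exponential hopping, the inverse localization length is Eq.~(\ref{gamma}), Bloch waves exist at almost every level above $E_c$, and the sharp arithmetic threshold for localization is $\gamma(E)=\beta$. The complex levels are rigidly spaced, and the lattice is not similar to a Hermitian one even when its spectrum is real.

Some questions remain open. For general hopping we have excluded normalizable states beyond the edge, but we have constructed Bloch waves only for the exponential model. We have not classified the borderline energies with $\gamma=\beta$, or the edge points of $\Sigma$ with $L=h$ when $\theta\in\Theta$. Theorem~\ref{expo}(c) also leaves out the ellipse $\chi=h$, where the transfer matrix is singular.

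\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{J99} S. Jitomirskaya, Ann. Math. \textbf{150}, 1159 (1999).
\bibitem{Biddle} J. Biddle and S. Das Sarma, Phys. Rev. Lett. \textbf{104}, 070601 (2010).
\bibitem{Deng} X. Deng, S. Ray, S. Sinha, G. V. Shlyapnikov, and L. Santos, Phys. Rev. Lett. \textbf{123}, 025301 (2019).
\bibitem{WXYZZ} Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, Commun. Math. Phys. \textbf{401}, 2521 (2023).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{Longhi} S. Longhi, Phys. Rev. Lett. \textbf{122}, 237601 (2019).
\bibitem{Source} Y. Liu, X.-P. Jiang, J. Cao, and S. Chen, Phys. Rev. B \textbf{101}, 174205 (2020); arXiv:2002.07445.
\bibitem{LWZC} Y. Liu, Y. Wang, Z. Zheng, and S. Chen, Phys. Rev. B \textbf{103}, 134208 (2021).
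\bibitem{WLWC} L. Wang, J. Liu, Z. Wang, and S. Chen, Phys. Rev. B \textbf{110}, 144205 (2024).
\bibitem{LZC} Y. Liu, Y. Wang, X.-J. Liu, Q. Zhou, and S. Chen, Phys. Rev. B \textbf{103}, 014203 (2021); Y. Liu, Q. Zhou, and S. Chen, \emph{ibid.} \textbf{104}, 024201 (2021).
\bibitem{WWYZ} X. Wang, Z. Wang, J. You, and Q. Zhou, arXiv:2311.09899.
\bibitem{Sarnak} P. Sarnak, Commun. Math. Phys. \textbf{84}, 377 (1982).
\bibitem{LGPL} T. Liu, H. Guo, Y. Pu, and S. Longhi, Phys. Rev. B \textbf{102}, 024205 (2020).
\bibitem{XXC} Z. Xu, X. Xia, and S. Chen, Phys. Rev. B \textbf{104}, 224204 (2021).
\bibitem{WYZ} Z. Wang, J. You, and Q. Zhou, arXiv:2306.04457.
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
\bibitem{Damanik} D. Damanik, Ergod. Theory Dyn. Syst. \textbf{37}, 1681 (2017).
\bibitem{Furman} A. Furman, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{33}, 797 (1997).
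\bibitem{JS81} R. A. Johnson and G. R. Sell, J. Differ. Equ. \textbf{41}, 262 (1981).
\bibitem{Wiener} S. Jaffard, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7}, 461 (1990); A. G. Baskakov, Funct. Anal. Appl. \textbf{24}, 222 (1990). The spectral-radius argument goes back to L. H. Brandenburg, J. Math. Anal. Appl. \textbf{50}, 489 (1975).
\bibitem{Avila} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{AYZ} A. Avila, J. You, and Q. Zhou, Duke Math. J. \textbf{166}, 2697 (2017).
\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences} (Wiley, New York, 1974), Chap.~2.
\bibitem{Liang} F. M. Liang, Discrete Math. \textbf{28}, 325 (1979).
\bibitem{GK} I. Ya. Goldsheid and B. A. Khoruzhenko, Commun. Math. Phys. \textbf{238}, 505 (2003).
\bibitem{JS94} S. Jitomirskaya and B. Simon, Commun. Math. Phys. \textbf{165}, 201 (1994).
\end{thebibliography}

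\end{document}
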